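\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Otil}{\widetilde O}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ecal}{\mathcal E}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\mincut}{mincut}
\DeclareMathOperator{\load}{load}

\title{Fully Dynamic All-Pairs Min Cuts on Planar Graphs\\
at Every Accuracy via Well-Linked Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an $n$-vertex undirected plane graph with polynomially bounded capacities that changes by edge insertions and deletions. For every $0<\eps<1$, we give a deterministic data structure that returns a $(1+\eps)$-approximation of the minimum $s$-$t$ cut value for any queried pair $s,t$. Updates and queries take $2^{O(\sqrt{\log n})}/\eps^3$ worst-case time. Filtser, Goranci, Momeni, Patel, and Probst Gutenberg recently obtained $n^{o(1)}$ amortized time for $\eps>1/\poly(\log n)$, with a bound in which the exponent of $1/\eps$ grows with $n$.

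We replace their sequence of emulators by a laminar family of well-linked clusters that does not depend on $\eps$. The accuracy affects only the portals placed between clusters, so its cost is paid once and not at every level. The clusters come from a structural result: a capacitated planar graph with $k$ terminals can be partitioned into $O(k)$ parts that are $O(1)$-well-linked and contain at most one terminal each.
\end{abstract}

\tableofcontents

\section{Introduction}

In a planar graph, a minimum $s$-$t$ cut is a shortest dual cycle that separates $s$ from $t$~\cite{IS79}, and it can be found in $O(n\log\log n)$ time~\cite{INSW11}. This paper concerns the fully dynamic all-pairs version of the problem, in which a data structure for an embedded planar graph $G$ must handle two operations.
\begin{itemize}
\item \underline{Updates:} delete an edge, or insert an edge at a specified place in the embedding without creating a crossing.
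\item \underline{Queries:} given $s$ and $t$, report the value of a minimum $s$-$t$ cut.
\end{itemize}

Exact answers are possible in $\Otil(n^{2/3})$ time per operation~\cite{INSW11}.\footnote{$\Otil(\cdot)$ suppresses factors polylogarithmic in $n$.} The conditional lower bound of Abboud and Dahlgaard~\cite{AD16}, which carries over to minimum cuts as noted in~\cite{FGM26}, rules out exact answers in $n^{1/2-\Omega(1)}$ time. Filtser, Goranci, Momeni, Patel, and Probst Gutenberg~\cite{FGM26} showed that $(1+\eps)$-approximate answers need only $n^{o(1)}$ amortized time, provided that $\eps>1/\poly(\log n)$.

Their data structure is a sequence of $L=\log^{2/3}n$ emulators, and one change to an emulator causes $\poly(\log n/\eps)$ changes to the next. The resulting time bound is $(\log n/\eps)^{O(\log^{2/3}n)}$. No choice of $L$ makes this approach both subpolynomial in $n$ and polynomial in $1/\eps$. It costs $n^{\Theta(1/L)}(\log n/\eps)^{\Theta(L)}$, which at best is $n^{\Theta(\sqrt\delta)}$ for $\eps=n^{-\delta}$, and $2^{\Theta(\sqrt{\log n\log\log n})}$ for constant $\eps$. This leads to the following question.
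\begin{center}
\emph{Can planar all-pairs minimum cuts be maintained in $n^{o(1)}\cdot\poly(1/\eps)$ time for every $\eps$?}
\end{center}
We show that they can, deterministically and in the worst case.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex undirected plane graph subject to edge insertions and deletions, whose capacities always lie in $[1,n^c]$ for a constant $c$. For every $0<\eps<1$, there is a deterministic data structure that, given vertices $s\ne t$, returns a number between $\mincut_G(s,t)$ and $(1+\eps)\mincut_G(s,t)$. It is initialized in $\Otil(n/\eps^3)$ time, and each update and query takes
\[
2^{O(\sqrt{\log n})}/\eps^{3}
\]
worst-case time. The hidden constants depend only on $c$.
\end{theorem}

\begin{remark}
For integer capacities, taking $\eps=1/(\kappa+1)$ and rounding down gives every cut value up to $\kappa$ exactly, in time $2^{O(\sqrt{\log n})}\kappa^3$. In particular, an inverse polynomial $\eps$ gives exact answers. Under the conjecture used in~\cite{AD16}, the factor $\eps^{-3}$ therefore cannot be replaced by $\eps^{-o(1)}$.
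\end{remark}

Theorem~\ref{thm:main} falls short of the ideal bound $\poly(\log n/\eps)$, which we leave open. The factor $2^{O(\sqrt{\log n})}$ arises because two parameters of our hierarchy, called $\alpha$ and $R$ below, grow by a constant factor per level. We also do not claim that the exponent $3$ is optimal.

\paragraph{Our Construction of Well-Linked Hierarchies.}
Write $c(X,Y)$ for the total capacity of the edges between $X$ and $Y$. A vertex set $A$ in a graph on $V$ is \emph{$\alpha$-well-linked} if
\[
\min\{c(U,V\setminus A),\,c(A\setminus U,V\setminus A)\}\le\alpha\cdot c(U,A\setminus U)
\qquad\text{for all }U\subseteq A.
\]
Our hierarchy is built by repeatedly contracting such sets. The usual analysis of well-linked decompositions bounds the total capacity between the parts. We need to bound their \emph{number}, and we can afford only a constant loss in well-linkedness. The next theorem achieves both.

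\begin{theorem}\label{thm:partition}
There is an absolute constant $\beta$ with the following property. Let $H$ be a planar graph on $V$ with positive integer capacities, and let $P\subseteq V$ be a set of \emph{roots} that meets every component. In deterministic polynomial time we can partition $V$ into connected parts such that:
\begin{enumerate}[label=(\roman*)]
\item no part has two roots, and at most $6\max\{0,|P|-2\}$ parts have no root;
\item every part without a root is $\beta$-well-linked;
\item if a part $Q$ has a root, then $c(U,V\setminus Q)\le\beta\cdot c(U,Q\setminus U)$ for all $U\subseteq Q\setminus P$.
\end{enumerate}
\end{theorem}

\subsection{Related Works}

\paragraph{Planar Emulators and Cut Sparsifiers.}
Chang, Krauthgamer, and Tan~\cite{CKT22} constructed planar $(1+\eps)$-emulators of size nearly linear in the number of terminals, and Chen and Tan~\cite{CT25} did the same for cuts. Filtser, Goranci, Patel, and Probst Gutenberg~\cite{FGPP24} made the emulators dynamic, and~\cite{FGM26}, the work closest to ours, builds on all three papers. We use none of these constructions, but we share with them the idea of rerouting paths through portals~\cite{Kle02,Tho04}.

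\paragraph{Well-Linked Decompositions.}
Hierarchies of well-linked clusters go back to R\"acke~\cite{Rac02}, and Chuzhoy~\cite{Chu12} contracted well-linked sets to obtain vertex sparsifiers. Dynamic expander hierarchies~\cite{GRST21,BCK24} give $n^{o(1)}$-approximate all-pairs minimum cuts in general graphs. Our clusters alone also give only an $n^{o(1)}$-approximation. Planarity lets us sharpen this to $1+\eps$.

\paragraph{Other Tools.}
We detect separating cycles by crossing parity, as in~\cite{EN11}, and store few walks per pair of portals by the rank-based method of~\cite{BCKN15}. One step in the proof of Theorem~\ref{thm:partition} improves a cut by a minimum cut computation, in the spirit of~\cite{AL08}. The passage from batches to worst-case bounds is a variant of the scheme in~\cite{NSW17,JS21}.

\section{Technical Overview}

\subsection{Static Well-Linked Hierarchy}

\paragraph{Seams and Portals.}
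Partition $G$ into connected clusters. The edges between clusters form a subgraph of the dual, whose maximal unbranched paths we call \emph{seams}. A dual cycle alternates between two kinds of stretches. It either weaves along one seam, staying in the two adjacent clusters, or it traverses a cluster from one seam to another. We keep a table of walks for each seam and for each cluster, so the cycle has to be moved to a portal only at the two ends of a traversal.

Well-linkedness makes this cheap. If the clusters are $\alpha$-well-linked, then all traversals of length about $z$ between two given seams start within $O(\alpha z)$ of each other, measured cyclically along the seam. Hence $\Otil(\alpha/\eps)$ portals per pair of seams suffice. This bound holds afresh at every level, and the tables of a level are computed from those of the level below. This is why the powers of $1/\eps$ do not accumulate.

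\paragraph{Few Well-Linked Parts.}
To prove Theorem~\ref{thm:partition}, we split parts along sparse cuts, after first making each cut stable against moving vertices across it. The stability inequalities force every final part without a root to have at least seven neighbors. Euler's formula then bounds the number of such parts.

\subsection{Dynamic All-Pairs $s$-$t$ Min-Cut}

To process a batch of updates, we dissolve the clusters that contain an endpoint of an updated edge. The family is laminar, so each endpoint accounts for one cluster per level. The neighbors of a dissolved cluster acquire additional seams, and we also dissolve any cluster that acquires too many. A counting argument shows that this chain reaction at most doubles the number of affected root paths. We then add three levels on top, which shrink the top graph by a factor of $2^{\Theta(\sqrt{\log n})}$.

We schedule the batches so that every version of the hierarchy is only $O(\sqrt{\log n})$ batches away from one built from scratch. A query is a small batch that turns $s$ and $t$ into clusters of the top level.

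\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and Updates.}
The input graph is simple and is given by its rotation system. An insertion specifies the position of the new edge in the rotations of its endpoints. Faces are taken in each connected component separately. We write $\delta(U)$ for the set of edges with exactly one endpoint in $U$. A \emph{batch} is a set of updates, and it \emph{touches} the endpoints of its edges.

If $\eps<1/n$, recomputing from scratch~\cite{INSW11} proves Theorem~\ref{thm:main}, so assume $\eps\ge1/n$. Multiply the capacities by $4/\eps$ and round up. They become integers bounded by $n^{O(1)}$, and after scaling back, cut values grow by a factor of at most $1+\eps/4$.

Next replace each vertex $v$ of degree $d$ by a path $v_0,\dots,v_d$, and attach the edges of $v$ to $v_1,\dots,v_d$ in rotation order. Give the path edges a fixed capacity $n^{O(1)}$ exceeding any possible total of the other capacities, and let $v_0$ represent $v$. This preserves planarity and minimum cut values. An update becomes $O(1)$ updates on a fixed pool of $O(n)$ vertices. From now on $G$ has maximum degree $3$ and integer capacities, and we aim for a $(1+\eps/4)$-approximation.

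\paragraph{Sides and Walks.}
Every edge has two \emph{sides}, its two occurrences on face boundaries. The \emph{side graph} $D$ has the sides as vertices and has two kinds of undirected arcs.
\begin{itemize}
\item The two sides of an edge $e$ are joined by an arc of length $c(e)$. Using it \emph{crosses} $e$.
\item Two sides that are consecutive on a face boundary, meeting at a vertex $v$, are joined by a \emph{link at $v$} of length $0$.
\end{itemize}
The links form one cycle per face, and contracting them gives the dual of each component. A walk in $D$ is \emph{inside} $A\subseteq V$ if it uses only links at vertices of $A$ and crosses only edges with an endpoint in $A$. The \emph{parity} of a walk with respect to an edge set $\pi$ is the number of times it crosses edges of $\pi$, modulo $2$. Planar duality takes the following form.

\begin{lemma}\label{lem:duality}
The edges crossed an odd number of times by a closed walk in $D$ form a cut $\delta(U)$. If $\pi$ is an edge set whose odd-degree vertices are exactly $s$ and $t$, then $\mincut_G(s,t)$ is the minimum length of a closed walk of odd parity with respect to $\pi$.
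\end{lemma}
\begin{proof}
Even subgraphs of the dual are cuts, and $|\delta(U)\cap\pi|$ is odd exactly when $U$ separates $s$ from $t$. Conversely, a minimum $s$-$t$ cut is a simple dual cycle, which links complete to a closed walk of the same length.
\end{proof}

\paragraph{Chains.}
Consider a multigraph without isolated vertices, with a set $M$ of marked vertices that includes all vertices of degree one. Its edges split into \emph{chains}: maximal paths or cycles whose inner vertices are unmarked and have degree two.

\begin{lemma}\label{lem:chains}
If the cycle rank is $q$, there are at most $3q+2|M|$ chains. If $M=\emptyset$ and all degrees are even, there are at most $2q$.
\end{lemma}
\begin{proof}
Treat each component separately. An unmarked cycle is one chain and has rank $1$. Otherwise, suppress the unmarked vertices of degree two, leaving $e$ edges and $v$ unmarked vertices. Then $e=|M|+v+q-1$ and $2e\ge|M|+3v$, which give the first bound. In the even case $2e\ge4v$, which gives the second.
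\end{proof}

Suppose that $V$ is partitioned into connected parts. The dual subgraph formed by all edges between different parts has no vertex of degree one. If $E'$ is a set of such edges whose endpoints lie in $q$ parts, then its dual subgraph has cycle rank at most $q$. Indeed, this rank is the increase in the number of components of $G$ when $E'$ is deleted.

\paragraph{Well-Linked Sets.}
Well-linkedness composes with a constant loss.

\begin{lemma}\label{lem:compose}
Let $V$ be partitioned into $\alpha$-well-linked sets, and let $A$ be a union of them that is $\beta$-well-linked after they are contracted, where $\alpha,\beta\ge1$. Then $A$ is $3\alpha\beta$-well-linked.
\end{lemma}
\begin{proof}
Let $U\subseteq A$ and $z=c(U,A\setminus U)$. Move each set of the partition inside $A$ entirely to the side that holds most of its boundary capacity. The edge ends between different sets that change sides have total capacity at most $\alpha z$. The new cut of $A$ thus has capacity at most $(1+\alpha)z$, and one of its sides sends at most $\beta(1+\alpha)z$ out of $A$. The corresponding original side sends at most $\beta(1+\alpha)z+\alpha z\le3\alpha\beta z$.
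\end{proof}

\paragraph{Separators and Quotient Cuts.}
We use two known results. The first is the weighted separator theorem with degrees as weights.

\begin{theorem}[\cite{LT80}]\label{thm:separator}
Given $r\ge1$ and a planar multigraph with $N$ edges and no isolated vertices, one can find in $\Otil(N)$ time a set $X$ of $O(N/\sqrt r)$ vertices such that, in every component left by removing $X$, the original degrees sum to at most $r$.
\end{theorem}

\begin{theorem}[\cite{Rao92}; see also~\cite{ACK20}]\label{thm:quotient}
There are a constant $\gamma\ge1$ and a deterministic polynomial-time algorithm that, given a connected planar graph on $Q$ with positive integer capacities and integer vertex weights $w\ge0$, approximates the minimum of the quotient $c(S,Q\setminus S)/\min\{w(S),w(Q\setminus S)\}$ within a factor $\gamma$ and returns a corresponding set $S$.\footnote{Zero weights reduce to positive ones by scaling all weights by a large factor and adding one.}
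\end{theorem}

\section{Static Well-Linked Hierarchy}\label{sec:static}

We first define the hierarchy. Section~\ref{sec:partition} proves Theorem~\ref{thm:partition}, and Section~\ref{sec:coarsen} uses it to add levels. Section~\ref{sec:tables} introduces portals and tables, the only objects that depend on $\eps$. Section~\ref{sec:build} assembles the static construction.

\begin{definition}[Seam]
A \emph{seam} between disjoint vertex sets $A$ and $B$ is a sequence $I=(e_1,\dots,e_l)$ of distinct $A$--$B$ edges, with sides named $e_j^-$ and $e_j^+$, such that for every $j<l$ the side $e_j^+$ is joined to $e_{j+1}^-$ by a path of links at vertices of $A$, and also by a path of links at vertices of $B$. Its \emph{ends} are $e_1^-$ and $e_l^+$.
\end{definition}

For sides $p,p'$ on $I$, let $|p-p'|$ be the total capacity of the edges of $I$ between them. There is a walk from $p$ to $p'$ inside $A$ that crosses exactly those edges, once each, and there is another inside $B$. We call these walks \emph{slides}.

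\begin{definition}[Hierarchy]
A \emph{hierarchy} of height $h$ has levels $0,\dots,h$. Each level partitions $V$ into connected \emph{clusters}, and partitions the edges between different clusters into seams, each between two clusters. At level $0$, the clusters are single vertices and the seams are single edges. A cluster of level $i+1$ is a union of clusters of level $i$, its \emph{children}. A seam of level $i+1$ is a concatenation of (possibly reversed) seams of level $i$, its \emph{pieces}. It is \emph{composite} if it has at least two pieces.
\end{definition}

Let $A$ be a cluster of level $i+1$. The seams of level $i$ between two children of $A$ are \emph{interior} to $A$, and those between a child of $A$ and a cluster outside $A$ form the \emph{rim} of $A$. The \emph{quotient} of a level is the planar multigraph with a vertex for each cluster and an edge of capacity $c(I)$ for each seam $I$. Level $h$ is the \emph{top}, and the \emph{width} is the number of top seams.

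\begin{definition}[Bounded Hierarchy]
For $v\in V$, let $\Ecal(v)$ be the set of seams, over all levels, that are incident to or in the rim of a cluster containing $v$. Here seams with the same edges are counted once. The hierarchy is \emph{$(R,r,\alpha)$-bounded}, where $R\ge3$ and $r,\alpha\ge1$, if $|\Ecal(v)|\le R$ for all $v$, and every cluster is $\alpha$-well-linked in $G$ and has at most $rR$ interior seams.
\end{definition}

A cluster without seams is a component of $G$. We call it \emph{isolated} and leave its copies at higher levels implicit, so that it costs no time.

Starting at an end of a seam of $A$ and following links at vertices of $A$, we reach another end of a seam of $A$. Every cluster stores this \emph{matching} of ends. It is computed from the matchings of the children by following them across the interior seams.

\subsection{Well-Linked Partitions: Proof of Theorem~\ref{thm:partition}}\label{sec:partition}

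Let $\lambda=1/64$ and $\beta=128\gamma$. For a part $Q$ and $U\subseteq Q$, write $w_Q(U)=c(U,V\setminus Q)$. Start with the single part $V$. As long as possible, split a part $Q$ into $S$ and $Q\setminus S$ by the first applicable rule.
\begin{enumerate}
\item If $H[Q]$ is disconnected, let $S$ be a component.
\item If $Q$ has at least two roots, let $S$ be a side of a minimum cut in $H[Q]$ between two of them.
\item If $Q$ has one root, let $S\subseteq Q\setminus P$ minimize $c(S,Q\setminus S)-\lambda w_Q(S)$. Split if the minimum is negative.
\item If $Q$ has no root, apply Theorem~\ref{thm:quotient} to $H[Q]$ with weights $w_Q$. If it finds a set $S_0$ of quotient at most $\lambda/2$, let $S\subseteq Q$ minimize $c(S,Q\setminus S)+\lambda w_Q(S\triangle S_0)$.
\end{enumerate}
The minimizations in rules 3 and 4 are minimum cut problems. In rule 4, the set $S_0$ has smaller objective value than $\emptyset$ and $Q$, so the split is proper. Hence there are fewer than $|V|$ splits. When no rule applies, the parts are connected, have at most one root each, and satisfy (ii) and (iii). It remains to count the parts without a root.

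\begin{claim}\label{clm:stable}
Suppose that $Q$ is split into $Q'$ and $Q''$, in either order, and that $U\subseteq Q'$ has no root. Then
$c(U,Q'')\le c(U,Q'\setminus U)+\lambda w_Q(U)$.
\end{claim}
\begin{proof}
For rule 1 the left side is zero. For the other rules, moving $U$ to $Q''$ gives a feasible solution of the same minimization problem. The move changes the cut capacity by $c(U,Q'\setminus U)-c(U,Q'')$ and the rest of the objective by at most $\lambda w_Q(U)$. The total change is nonnegative.
\end{proof}

\begin{claim}
Every final part $U$ without a root is adjacent to at least seven other final parts.
\end{claim}
\begin{proof}
Let $Q_1,\dots,Q_m$ be the sets split off from the part containing $U$, in chronological order. They partition $V\setminus U$, and each is a union of final parts. Put $x_i=c(U,Q_i)$ and $x=\sum_i x_i$. Every component has a root, so $x>0$. Claim~\ref{clm:stable} gives
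\[
x_i\le\sum_{l>i}x_l+\lambda\sum_{l<i}x_l\le\sum_{l>i}x_l+\lambda x .
\]
Read from last to first, the nonzero terms $x_i$ are therefore at most $\lambda x,2\lambda x,4\lambda x,\dots$. If there were at most six of them, then $x\le63\lambda x<x$.
\end{proof}

Suppose that there are $p>0$ parts without a root. The parts are connected, so their adjacency graph is planar. Euler's formula gives $7p\le6(|P|+p)-12$, that is, $p\le6(|P|-2)$. This proves Theorem~\ref{thm:partition}.\qed

\subsection{Coarsening the Top Level}\label{sec:coarsen}

\begin{lemma}\label{lem:coarsen}
There is an absolute constant $C\ge1$ with the following property. To an $(R,r,\alpha)$-bounded hierarchy of width $N$ we can add three levels, in time $N\cdot\poly(r,\log n)$, so that the result is $(C(R+r^3),r,C\alpha)$-bounded and has width at most $CN/\sqrt r$.
\end{lemma}

The delicate requirement is that $R$ is multiplied only by a constant. To meet it, a cluster of high degree may absorb vertices from a nearby region only after that region has been simplified.

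\paragraph{The Construction.}
Call the non-isolated top clusters of the given hierarchy \emph{atoms}. Apply Theorem~\ref{thm:separator} to their quotient, obtaining $X$. In this subsection, a \emph{region} is a component $Y$ of that quotient minus $X$, and its \emph{neighbors} are the adjacent atoms of $X$. An atom of $X$ is \emph{heavy} if its degree exceeds $r^2$, and \emph{light} otherwise. For a neighbor $x$ of $Y$, let $j(Y,x)\ge1$ be the number of atoms of $Y$ adjacent to $x$.

We run three rounds, each of which adds one level. In the first round, a region with no neighbor becomes one isolated cluster, and a region with exactly one neighbor joins the cluster of that neighbor. All other regions are \emph{proper}. A proper region with at least three heavy neighbors is \emph{frozen}, and its atoms remain separate clusters. The other proper regions are \emph{active}.

Let $\load(Y)$ be the number of current seams that contain an edge with an endpoint in $Y$. It never increases. In each round, we treat every active region $Y$ as follows.
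\begin{enumerate}
\item Light neighbors are always \emph{open} for $Y$. A heavy neighbor $x$ is initially \emph{closed}. It becomes open, permanently, if $\load(Y)\le100\,j(Y,x)$ at the start of the round.
\item Let $H_Y$ be the following subgraph of the current quotient. Its vertices are the clusters contained in $Y$ and the clusters containing an open neighbor of $Y$. Its edges are the seams among these that are incident to a cluster contained in $Y$.
\item Apply Theorem~\ref{thm:partition} to $H_Y$. The roots are the clusters containing an open neighbor, and the clusters contained in $Y$ that are adjacent to a closed neighbor.
\end{enumerate}
A vertex of $H_Y$ that is not a root has all its edges in $H_Y$. Since $Y$ is connected and has a neighbor, every component of $H_Y$ has a root, as required.

The parts become the clusters of the new level, except that parts from different regions that share an atom of $X$ are united. All remaining clusters are kept. Finally, we take the seams that still run between different clusters, and concatenate two of them whenever two of their ends are matched in both adjacent clusters. A cyclic sequence is cut at an arbitrary junction. After this step, the seams are exactly the chains, with no marks, of the dual subgraph of all edges between clusters.

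The running time is as claimed. We now analyze the result.

\paragraph{Counting Clusters.}
Consider the auxiliary partition whose parts are the proper regions and the atoms of $X$, each atom together with the regions whose only neighbor it is. Let $\Sigma$ be the dual subgraph of the edges between these parts, with no marks. For a proper region $Y$, let $\sigma_Y$ be the number of chains of $\Sigma$ on the boundary of $Y$. This is at least the number of neighbors of $Y$, so $\sigma_Y\ge2$.

\begin{claim}\label{clm:sigma}
$\sum_{Y:\sigma_Y\ge3}\sigma_Y\le6|X|$.
\end{claim}
\begin{proof}
Let $p$ be the number of proper regions, so that $\Sigma$ has cycle rank at most $|X|+p$. Replace each chain by one edge, and double each of the $e$ edges that separate two parts coming from $X$. No two regions are adjacent, and a face boundary leaves a region as often as it enters it, so all degrees are now even. Every edge is a chain by itself. Lemma~\ref{lem:chains} gives $\sum_Y\sigma_Y+2e\le2(|X|+p+e)$. Thus $\sum_Y(\sigma_Y-2)\le2|X|$, and the claim follows.
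\end{proof}

\begin{claim}\label{clm:load}
Let $Y$ be active, and let $J$ be the sum of $j(Y,x)$ over the neighbors $x$ that are closed during some round. After that round, at most $7(\sigma_Y+J)$ clusters meet $Y$ or its neighbors, and $\load(Y)\le25(\sigma_Y+J)$.
\end{claim}
\begin{proof}
At most $\sigma_Y$ clusters contain a neighbor, and at most $J$ roots lie in $Y$. Theorem~\ref{thm:partition}(i) gives the first bound.

For the second, take the dual subgraph of the edges that have an endpoint in $Y$ and join different clusters. Its cycle rank is at most $7(\sigma_Y+J)$. Mark those of its vertices (faces of $G$) that are also incident to an edge between different clusters with no endpoint in $Y$. Every vertex of degree one is marked. A marked face is incident both to an edge of $\Sigma$ on the boundary of $Y$ and to an edge of $\Sigma$ not on that boundary. It is therefore an endpoint of one of the $\sigma_Y$ chains, so there are at most $2\sigma_Y$ marks. Each chain of the marked subgraph lies within a single current seam. By Lemma~\ref{lem:chains}, $\load(Y)\le21(\sigma_Y+J)+4\sigma_Y$.
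\end{proof}

\begin{claim}\label{clm:open}
If $Y$ is active, every neighbor $x$ with $j(Y,x)\ge\sigma_Y/2$ is open in the third round.
\end{claim}
\begin{proof}
There are at most two heavy neighbors. Let $x_1$ be the one with the larger value of $j$, and let $x_2$ be the other, if it exists. If $j(Y,x_1)\ge\sigma_Y/2$, then Claim~\ref{clm:load} gives $\load(Y)\le100\,j(Y,x_1)$ after the first round, so $x_1$ is open in the second. If also $j(Y,x_2)\ge\sigma_Y/2$, then $\load(Y)\le75\,j(Y,x_2)$ after the second round, so $x_2$ is open in the third.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coarsen}]
We verify the guarantees in turn.
\begin{itemize}
\item \underline{Width:}
By Claims~\ref{clm:load} and~\ref{clm:open}, an active region $Y$ contains $O(\sigma_Y)$ clusters after the third round. If $\sigma_Y=2$, then both its neighbors are open in that round and $H_Y$ has two roots, so no cluster remains inside $Y$. By Claim~\ref{clm:sigma}, the active regions contain $O(|X|)$ clusters in total.

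There are at most $2N/r^2$ heavy atoms. A simple planar bipartite graph has at most twice as many edges as vertices, so there are at most $4N/r^2$ frozen regions. Each has at most $r$ atoms. Altogether there are $O(N/\sqrt r)$ non-isolated clusters, and Lemma~\ref{lem:chains} bounds the number of seams by three times that number.

\item \underline{Rims and Interior Seams:}
A new cluster without an atom of $X$ lies in one region, so it has at most $r$ rim and interior seams. Now consider a new cluster containing $x\in X$, and let $d\le R$ be the degree of the atom $x$. Every interior seam contains an edge incident to one of the at most $d$ regions adjacent to $x$, so there are at most $rd$ interior seams.

Every rim seam contains an original seam of $x$, or an edge incident to an active region for which $x$ is open. If $x$ is light, the rim thus has at most $d+rd\le2r^3$ seams. If $x$ is heavy, it has at most $d+\sum_Y100\,j(Y,x)\le101R$. A cluster has no more incident seams than rim seams, so each set $\Ecal(v)$ grows by $O(R+r^3)$.

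\item \underline{Well-Linkedness:}
Each new cluster is $\beta$-well-linked in the preceding quotient. For a part without a root, this is Theorem~\ref{thm:partition}(ii). For a cluster with a root, apply (iii) to the side of a cut that avoids the root, summing over the regions involved. This is valid because no edge joins two regions, and an absorbed region with one neighbor has no edge leaving the cluster. Isolated clusters and clusters with one child need no argument. By Lemma~\ref{lem:compose}, $\alpha$ grows by a factor of at most $(3\beta)^3$.\qedhere
\end{itemize}
\end{proof}

\subsection{Portals and Tables}\label{sec:tables}

All our hierarchies will have height at most $h_{\max}=O(\sqrt{\log n})$. Set $\eta=\eps/(64h_{\max})$, so that
\begin{equation}\label{eq:eta}
(1+8\eta)^{h_{\max}}\le1+\eps/4\le2 .
\end{equation}

\subsubsection{Signatures}

Every cluster has a \emph{center} vertex, and every seam $I$ has an edge set $\pi_I$. At level $0$, a vertex is its own center and $\pi_{(e)}=\{e\}$. A higher cluster inherits the center of a chosen child, and fixes a spanning tree of its children formed by interior seams. For a seam $I$ between $A$ and $B$, choose one piece. Together with the two trees, it gives a path between the chosen children of $A$ and $B$. Let $\pi_I$ be the sum modulo $2$ of the sets $\pi_{I'}$ along this path.

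By induction, the odd-degree vertices of $\pi_I$ are the centers of $A$ and $B$. Moreover, $\pi_I$ consists of one edge of $I$, whose position we store, and of edges with both endpoints in $A$ or both in $B$. The sets $\pi_I$ themselves are not stored.

A \emph{test of level $i$} is a sum modulo $2$ of sets $\pi_I$ of level $i$. A test of level $i+1$ is also a test of level $i$. The \emph{support} of a cluster $A$ is $A$, and the support of a seam between $A$ and $B$ is $A\cup B$. The \emph{signature} of a walk inside a support lists its parities with respect to $\pi_I$, for the at most $2R$ seams $I$ incident to the clusters of that support. Its parity for every other seam of the level is zero. Hence the signature determines the parity for every test of the level, and also determines the signature one level up. The signature of a slide is read off from the stored positions.

\begin{definition}
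A family $\mathcal W'$ of walks \emph{represents} a family $\mathcal W$ at level $i$ if, for every $Z\in\mathcal W$ and every test of level $i$, some $Z'\in\mathcal W'$ is no longer than $Z$ and has the same parity.
\end{definition}

\begin{claim}\label{clm:reduce}
A family of $m$ walks inside one support is represented by a subfamily of at most $2R+1$ walks. It can be found from the lengths and signatures in time $m\log m\cdot\poly(R)$.
\end{claim}
\begin{proof}
Append a coordinate $1$ to every signature. Scan the walks by increasing length, and keep a walk if its vector is linearly independent over $\mathbb F_2$ of those kept so far. The signature of any walk $Z$ is then a sum of an odd number of signatures of kept walks that are no longer than $Z$. For any test, at least one of these walks has the same parity as $Z$.
\end{proof}

\subsubsection{The Tables}

Some sides on each seam are its \emph{portals}. Every cluster and every seam has a \emph{table} of walks inside its support, and we store only the endpoints, length, and signature of each walk. A table contains \emph{arcs} and \emph{loops}. The arcs of a cluster join portals of its seams, and the arcs of a seam join its own portals. Loops are closed walks and need not visit a portal. The \emph{skeleton} $K_i$ is the graph formed by all portals and arcs of level $i$.

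At level $0$ all sides are portals, the arcs of a vertex are its links, the arc of an edge is the one that crosses it, and there are no loops. Thus $K_0=D$. For a cluster $A$ of level $i+1$, and a seam $I$ of that level between $A$ and $B$, define two graphs on portals of level $i$.
\begin{itemize}
\item $K[A]$ consists of the arcs of the children and of the interior seams of $A$. It also has a slide inside $A$ between any two portals of level $i$ that lie on the same seam of $A$.
\item $K[I]$ consists of $K[A]$, $K[B]$, and the arcs of the pieces of $I$.
\end{itemize}

\paragraph{Choosing Portals.}
If $I$ has one piece, it inherits all portals of that piece. Suppose that $I$ is composite. For a portal $p$ of level $i$ on $I$, let $\rho_I(p)$ be the distance in $D$ from $p$ to the sides of the edges in $(\delta(A)\cup\delta(B))\setminus I$. It is attained by a walk inside $A\cup B$. Let $\tilde\rho(p)$ be the distance in $K[I]$ from $p$ to the same set.

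Scan the sides $p$ with finite $\tilde\rho(p)$ by increasing $\tilde\rho(p)$. Make $p$ a portal of $I$ unless an already chosen portal $p'$ has $|p-p'|\le\eta\tilde\rho(p)$. We will show that this establishes the following property.
\begin{quote}
\textbf{(P)} For every portal $p$ of level $i$ on $I$ with $\rho_I(p)<\infty$, some portal $p'$ of $I$ satisfies $|p-p'|\le2\eta\rho_I(p)$.
\end{quote}

\paragraph{Filling the Tables.}
For every two portals $p,p'$ of seams of $A$, possibly equal, the table of $A$ has at most $2R+1$ arcs that represent the $p$-$p'$ walks of $K[A]$. It also has at most $2R+1$ loops. They represent the closed walks of $K[A]$ together with the loops of the children and interior seams of $A$.

Likewise, the arcs of $I$ represent the walks of $K[I]$ between every two portals of $I$. Its loops represent the closed walks of $K[I]$ together with the loops of its pieces. Representation is at level $i+1$ in all cases.

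\subsubsection{Approximation Quality}

\begin{lemma}\label{lem:accuracy}
Suppose that up to level $i$ the tables are as described and all composite seams satisfy (P).
\begin{enumerate}[label=(\alph*)]
\item Let $\pi$ be a test of level $i$, and let $Z$ be a closed walk in $D$ of odd parity and length $z$. Then some closed walk of $K_i$, or some loop of level $i$, has odd parity and length at most $(1+8\eta)^iz$.
\item For a portal $p$ and a seam $I'$ of level $i$, the distance in $K_i$ from $p$ to the portals of $I'$ is at most $(1+8\eta)^i$ times the distance in $D$ from $p$ to the sides on $I'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements hold at level $0$. We pass from level $i$ to level $i+1$.

For (a), apply the induction hypothesis. If it gives a loop of level $i$, that loop is represented in a table of level $i+1$. Otherwise we have a closed walk of $K_i$. Cut it at every visit to a side on a seam of level $i+1$. Each resulting segment is an arc of a piece of such a seam, or lies in a single graph $K[A]$. Call a segment a \emph{traversal} if its endpoints lie on different seams of level $i+1$. If there is no traversal, the whole walk lies in one $K[A]$ or one $K[I]$, and it is represented by a loop.

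Consider a traversal of length $y$ in $K[A]$, with an endpoint $p$ on a seam $I$. If $I$ has one piece, then $p$ is already a portal of $I$. Otherwise $\rho_I(p)\le y$, so (P) gives a portal $p'$ of $I$ with $|p-p'|\le2\eta y$. At this visit to $p$, insert the slide inside $A$ from $p$ to $p'$ and back. This changes no parity. Doing so at both endpoints adds at most $8\eta y$ to the length.

After all traversals are treated, the length has grown by a factor of at most $1+8\eta$. The walk now splits at portals of level $i+1$ into subwalks of two kinds. A traversal together with its adjacent slides lies in some $K[A]$. The portion between two consecutive traversals, with its slides, joins two portals of one seam $I$ and lies in $K[I]$. Replace each subwalk by an arc that is no longer and has the same parity for $\pi$. This proves (a).

For (b), assume that $p$ is not on $I'$. Apply the induction hypothesis to the piece of $I'$ nearest to $p$, and stop the resulting walk at its first side on $I'$. Its last segment is a traversal. Transform the walk as above, omitting the final return slide.
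\end{proof}

Now suppose that we choose the portals of a composite seam $I$ of level $i+1$, and that the lower levels satisfy the assumptions of Lemma~\ref{lem:accuracy}. Apply part (b) to $p$ and to the seam of level $i$ on which $\rho_I(p)$ is attained. Stop the walk when it first reaches a seam of $A$ or $B$ other than $I$. It then lies in $K[I]$, so $\tilde\rho(p)\le2\rho_I(p)$ by~\eqref{eq:eta}. The scan therefore establishes (P).

\subsubsection{Number of Portals}

\begin{lemma}\label{lem:portals}
In an $(R,r,\alpha)$-bounded hierarchy, the scan chooses $O(R\alpha\log n/\eta)$ portals on $I$.
\end{lemma}
\begin{proof}
Let $p,p'$ be sides on $I$, and let $Z,Z'$ be walks inside $A\cup B$ from $p$ and $p'$ to the same seam $I'\ne I$ of $A$ or $B$. Let $z$ be their total length. We first show that
\begin{equation}\label{eq:close}
\min\{|p-p'|,\ c(I)-|p-p'|\}\le(2\alpha+1)z .
\end{equation}
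Join $Z$ and $Z'$ into a closed walk by slides along $I$ and $I'$, and let $\delta(U)$ be the cut given by Lemma~\ref{lem:duality}. The slides cross no edge with both endpoints in $A$, so $c(A\cap U,A\setminus U)\le z$. By well-linkedness, the edges of $\delta(A)$, apart from some of total capacity at most $\alpha z$, have their endpoints in $A$ on the same side of the cut. The same holds for $B$. So, up to capacity $2\alpha z$, either all edges of $I$ are in $\delta(U)$ or none are. On the other hand, up to capacity $z$, an edge of $I$ is in $\delta(U)$ exactly when it lies between $p$ and $p'$. This proves~\eqref{eq:close}.

Group the chosen portals $p$ by a seam $I'$ on which $\tilde\rho(p)$ is attained, and by the range $[2^j,2^{j+1})$ containing $\tilde\rho(p)$, with a separate range for the value $0$. There are at most $2R$ choices of $I'$. There are $O(\log n)$ ranges, because $\tilde\rho(p)\le2\rho_I(p)\le n^{O(1)}$.

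View $I$ as a circle of length $c(I)$. By~\eqref{eq:close}, a group with range $[2^j,2^{j+1})$ lies on an arc of length $O(\alpha2^j)$. Any two of its members satisfy $|p-p'|>\eta2^j$, so it has $O(\alpha/\eta)$ members. A group with value $0$ has at most two members, again by~\eqref{eq:close}.
\end{proof}

We call an $(R,r,\alpha)$-bounded hierarchy \emph{equipped} if its tables are as described, its composite seams satisfy (P), and every seam has at most $k=O(R\alpha\log n/\eta)$ portals, with the constant of Lemma~\ref{lem:portals}.

\begin{lemma}\label{lem:tabletime}
Given the level below, the portals of one seam can be chosen, and one table can be computed, in time $\poly(R,r,\alpha,\log n)/\eps^3$.
\end{lemma}
\begin{proof}
Each of $K[A]$ and $K[I]$ has $m=O(rRk)$ vertices and $O(R)$ arcs per pair of vertices. The values $\tilde\rho$ come from one shortest-path computation.

For a fixed test, a shortest walk with given endpoints and parity needs fewer than $2m$ arcs, since it need not repeat a pair (vertex, parity so far). Start from the arcs and the empty walks, and perform $\lceil\log_2 2m\rceil$ squaring steps. In each step, for every pair $p,p'$, concatenate the stored walks through every intermediate vertex and reduce the result by Claim~\ref{clm:reduce}. Representation is preserved under unions and concatenations, so the final families represent all walks. One more reduction gives the loops. The time is $m^3\poly(R,r,\log n)$.
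\end{proof}

\subsection{Building the Hierarchy}\label{sec:build}

Write $\Gamma=(Rr\alpha\log n)^b/\eps^3$, where $b$ is a sufficiently large absolute constant. A \emph{coarsening step} applies Lemma~\ref{lem:coarsen} to an equipped hierarchy of width $N$ and equips the three new levels from the bottom up. It takes time $N\Gamma$. Set
\[
F=2^{\lceil\sqrt{\log n}\rceil}\qquad\text{and}\qquad r^*=(2CF)^2,
\]
so that a coarsening step with $r=r^*$ divides the width by at least $2F$.

\begin{theorem}\label{thm:static}
In time $\Otil(n/\eps^3)$ we can construct an equipped hierarchy of width $0$ and height between $1$ and $O(\sqrt{\log n})$ that is $(R,r^*,\alpha)$-bounded with $R,\alpha\le2^{O(\sqrt{\log n})}$.
\end{theorem}
\begin{proof}
Level $0$ is $(3,1,1)$-bounded and has width $N_0=O(n)$. Let $x_0=1$. For $g=0,1,\dots$, run a coarsening step with
\[
r_g=\min\bigl\{r^*,\ \max\{4C^2,\,x_g^{1/(4b)}\}\bigr\},
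\qquad\text{and set}\qquad x_{g+1}=x_g\sqrt{r_g}/C .
\]
The values $r_g$ do not decrease. Before step $g$, the width is at most $N_0/x_g$, and we have $R\le2^{O(g)}r_g^3$ and $\alpha\le2^{O(g)}$. The step therefore costs at most
\[
\frac{N_0}{x_g}\cdot2^{O(g)}\,r_g^{4b}\cdot\frac{\log^bn}{\eps^3}.
\]
While $r_g<r^*$, we have $x_{g+1}\ge\max\{2x_g,x_g^{1+1/(8b)}/C\}$. Hence $r_g$ reaches $r^*$ after $O(\log\log n)$ steps. Up to that point each step costs $\Otil(n/\eps^3)$, because $r_g^{4b}=O(x_g)$. From then on $x_g$ grows by a factor of $2F$ per step, so for large $n$ the cost bounds decrease geometrically. After $O(\sqrt{\log n})$ further steps, the width is less than $1$.
\end{proof}

\section{Dynamic All-Pairs $s$-$t$ Min-Cut}\label{sec:dynamic}

Section~\ref{sec:batch} shows how to apply one batch to a hierarchy, and Section~\ref{sec:query} how to answer a query. Section~\ref{sec:schedule} schedules the batches and proves Theorem~\ref{thm:main}.

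\subsection{Handling a Batch of Updates}\label{sec:batch}

\begin{theorem}\label{thm:batch}
Suppose that we are given an equipped $(R,r,\alpha)$-bounded hierarchy of width $N$ and height $h\ge1$, a batch, and a set $T$ containing all vertices that the batch touches. In time $(N+|T|)\Gamma$ we can turn it into an equipped $(6R,r,\alpha)$-bounded hierarchy of the updated graph. The new hierarchy has height $h$ and width $N+O(|T|hrR)$, and every vertex of $T$ is a top cluster by itself.
\end{theorem}

\paragraph{Dissolving a Cluster.}
Let $A$ be a top cluster, and let $j\ge1$ be the lowest positive level at which the set $A$ is a cluster. By the children, interior seams, and rim of $A$, we mean those that it has at level $j$. To \emph{dissolve} $A$, do the following at each of the levels $j,\dots,h$: replace $A$ by copies of its children, and replace its seams by copies of its rim and interior seams. We say that these copies are \emph{inserted}. The result is again a hierarchy, in which each inserted seam has one piece.

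\paragraph{The Update Procedure.}
\begin{enumerate}
\item For every $v\in T$, dissolve the top cluster containing $v$ until that cluster is $\{v\}$. Then dissolve $\{v\}$ once, so that its seams are single edges at every level.
\item While some top cluster has more than $5R$ seams, dissolve it. Such a cluster is never a single vertex, so this loop ends.
\item Apply the batch at every level. Each updated edge joins two vertices of $T$ and is a seam by itself.
\item Call a cluster \emph{dirty} if it is inserted, is incident to an inserted seam, or is a vertex of $T$. From the bottom up, recompute the matchings of the dirty clusters and all tables whose support contains a dirty cluster. Inserted seams inherit the portals of their single piece. All other seams keep their portals.
\end{enumerate}

\begin{claim}\label{clm:top}
As long as a seam inserted at level $i$ is present there, it is also present, as an inserted seam, at all levels above $i$. In particular, it is a top seam.
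\end{claim}
\begin{proof}
This holds at the time of insertion. Consider a later dissolution of an incident top cluster, with lowest level $j$. If $j\le i$, the seams of that cluster are replaced at all of the levels $i,\dots,h$ by the same copies. If $j>i$, our seam belongs to the rim of that cluster and is inserted again at the levels $j,\dots,h$.
\end{proof}

Below, \emph{old} refers to the hierarchy before the batch, and so does $\Ecal(v)$. Interior seams of a cluster do not change before it is dissolved. By Claim~\ref{clm:top}, a seam that first reaches the top when $A$ is dissolved is thus an old interior seam or an old rim seam of $A$. (For $A=\{v\}$, the old rim consists of the edges at $v$.)

\begin{claim}\label{clm:count}
At most $2|T|(h+1)$ clusters are dissolved.
\end{claim}
\begin{proof}
The dissolved sets form a laminar family. Let $A_1,\dots,A_\ell$ be its minimal members, and choose $v_i\in A_i$. Every dissolved set contains some $v_i$, so it suffices to prove $\ell\le2|T|$. Let $\Ecal=\bigcup_i\Ecal(v_i)$, a set of at most $\ell R$ seams.

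At least $\ell-|T|$ of the sets $A_i$ were dissolved in step 2, each having more than $5R$ top seams at that time. All these seams belong to $\Ecal$. Indeed, such a seam falls under one of three cases.
\begin{itemize}
\item It is an old top seam. Then it is incident to the old top cluster containing $v_i$.
\item It is an old interior seam of a dissolved cluster. Then it is incident to the child of that cluster that contains $v_i$.
\item It is in the old rim of a dissolved cluster. That cluster contains some $v_{i'}$.
\end{itemize}
The sets $A_i$ are disjoint, so a seam lies on the boundary of at most two of them. Hence $5R(\ell-|T|)\le2\ell R$, which gives $\ell\le2|T|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
We check each guarantee.
\begin{itemize}
\item \underline{Width:}
A dissolution brings at most $(r+1)R$ seams to the top for the first time, and step 3 adds $O(|T|)$. The bound follows from Claim~\ref{clm:count}.

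\item \underline{Boundedness:}
Every cluster is a single vertex or an old cluster disjoint from $T$. So it is still connected and $\alpha$-well-linked, and it has gained no interior seams. Consider a seam that is now incident to, or in the rim of, a cluster containing $v$. Either it belongs to the old set $\Ecal(v)$, or it was inserted or added in step 3. In the latter cases it is a seam of the top cluster of $v$, by Claim~\ref{clm:top}. That cluster has at most $5R$ seams, so the total is at most $6R$.

\item \underline{Portals:}
No composite seam is created. A surviving composite seam $I$ between $A$ and $B$ has the same pieces as before, with the same portals, and $A\cup B$ is disjoint from $T$. The walks inside $A\cup B$ are unchanged, and hence so is $\rho_I$. Note that $\rho_I$ does not depend on how the other edges leaving $A$ and $B$ are grouped into seams. Therefore $I$ is still a seam and still satisfies (P). The bound on the number of portals is inherited.

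\item \underline{Tables:}
By Claim~\ref{clm:top}, the parent of a dirty cluster is dirty. A table that is not recomputed therefore has the same input tables, slides, and portals as before. Clusters and seams that were not inserted keep their centers, trees, and chosen pieces, so its signatures also keep their meaning. Thus all tables are as required.

\item \underline{Time:}
Let $N'=N+O(|T|hrR)$ bound the number of seams that are ever at the top. Each is involved in at most $2(h+1)$ dissolutions, at $h$ levels each. There are $O(hN')$ dirty clusters, and each lies in the support of $O(R)$ tables of its level. Lemma~\ref{lem:tabletime} now gives the bound.\qedhere
\end{itemize}
\end{proof}

\subsection{Answering the Queries}\label{sec:query}

\begin{lemma}\label{lem:query}
Given an equipped $(R,r,\alpha)$-bounded hierarchy of width $N$ in which $\{s\}$ and $\{t\}$ are top clusters, we can compute a number between $\mincut_G(s,t)$ and $(1+\eps/4)\mincut_G(s,t)$ in time $(N+1)\Gamma$.
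\end{lemma}
\begin{proof}
If $s$ and $t$ are disconnected in the top quotient, return $0$. Otherwise, let $\pi$ be the sum of the sets $\pi_I$ along an $s$-$t$ path in that quotient. It is a test of the top level, and its odd-degree vertices are $s$ and $t$. The signatures give the parity of every top arc and loop. Loops of isolated clusters have even parity and can be ignored.

Return the minimum length of an odd loop of level $h$ or an odd closed walk of $K_h$. Each of these is a closed walk in $D$, so Lemma~\ref{lem:duality} gives the lower bound. Lemma~\ref{lem:accuracy}(a) and~\eqref{eq:eta} give the upper bound.

To compute this minimum, run Dijkstra's algorithm from every portal in the graph on pairs (portal, parity). There are $O(Nk)$ portals and $Nk^2\poly(R)$ arcs, so this takes time $N^2k^3\poly(R,\log n)$. This is within the stated bound when $N\le\poly(R,r,\log n)$, which is the only case that we use. For larger $N$ we claim only this explicit bound.
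\end{proof}

\subsection{Scheduling the Batches: Proof of Theorem~\ref{thm:main}}\label{sec:schedule}

We keep the graph and all hierarchies in a fully persistent memory, implemented by a balanced search tree with path copying~\cite{DSST89}. At a worst-case overhead of $O(\log n)$ per access, we can modify any stored version while leaving the original intact.

\paragraph{Initialization.}
Let $L=\lceil\log n/\log F\rceil=O(\sqrt{\log n})$, and let $m_g=F^{L-g}$ for $0\le g\le L$. Then $m_0\ge n$ and $m_L=1$. For each $g$ and each multiple $\tau$ of $m_g$, we construct an equipped hierarchy $\Hcal_g(\tau)$ of the graph as it is after $\tau$ updates. All the hierarchies $\Hcal_g(0)$ are equal to the one given by Theorem~\ref{thm:static}, so initialization takes time $\Otil(n/\eps^3)$.

\paragraph{Handling the Updates.}
For $\tau>0$, the construction of $\Hcal_g(\tau)$ is spread evenly over the updates $\tau+1,\dots,\tau+m_g$. For $g=0$ we use Theorem~\ref{thm:static}. For $g\ge1$, let
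\[
\tau'=\max\bigl\{0,\ (\lfloor\tau/m_{g-1}\rfloor-1)\,m_{g-1}\bigr\}.
\]
The hierarchy $\Hcal_{g-1}(\tau')$ is complete by the end of update $\tau$, and $\tau-\tau'<2m_{g-1}$. Apply the updates $\tau'+1,\dots,\tau$ to it as one batch, using Theorem~\ref{thm:batch}. Then run one coarsening step with $r=r^*$. The result is $\Hcal_g(\tau)$.

\paragraph{Answering the Queries.}
After update $\tau$, the hierarchy $\Hcal_L(\max\{0,\tau-1\})$ is complete. Apply Theorem~\ref{thm:batch} to it with the missing update, if there is one, and with $s$ and $t$ added to $T$. Answer by Lemma~\ref{lem:query} and discard the modified version.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We bound the parameters first and then the running times.
\begin{itemize}
\item \underline{Parameters:}
Every hierarchy in use arises from one built by Theorem~\ref{thm:static} through at most $L+1$ batches and $L$ coarsening steps. Its height is thus $O(\sqrt{\log n})$, independently of $\eps$, which fixes $h_{\max}$. A batch replaces $R$ by $6R$, and a coarsening step replaces $(R,\alpha)$ by $(C(R+(r^*)^3),C\alpha)$. Hence common values $R,\alpha=2^{O(\sqrt{\log n})}$ bound all hierarchies, and $\Gamma=2^{O(\sqrt{\log n})}/\eps^3$.

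\item \underline{Width:}
By Theorem~\ref{thm:batch}, there is a number $W=O(h_{\max}r^*R)$ such that a batch of fewer than $2m$ updates increases the width by at most $Wm$. We claim that $\Hcal_g(\tau)$ has width at most $Wm_g$. The width is $0$ if $g=0$ or $\tau=0$. Otherwise, by induction, it is at most $2Wm_{g-1}$ after the batch, and at most $2Wm_{g-1}/(2F)=Wm_g$ after the coarsening step.

\item \underline{Update Time:}
For $g=0$, we spread $\Otil(n/\eps^3)$ work over $m_0\ge n$ updates. For $g\ge1$, we spread $\Otil(Wm_{g-1}\Gamma)$ work over $m_g$ updates. One construction per value of $g$ runs at any time. Each update therefore takes $\Otil(LWF\Gamma)=2^{O(\sqrt{\log n})}/\eps^3$ time in the worst case.

\item \underline{Query Time:}
The hierarchy used for a query has width $O(W)$, which is $\poly(R,r^*,\log n)$. Theorem~\ref{thm:batch} and Lemma~\ref{lem:query} take $2^{O(\sqrt{\log n})}/\eps^3$ time.

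\item \underline{Approximation Quality:}
The rounding in Section~\ref{sec:prelim} and Lemma~\ref{lem:query} each overestimate by a factor of at most $1+\eps/4$, and neither underestimates. Finally, $(1+\eps/4)^2\le1+\eps$.\qedhere
\end{itemize}
\end{proof}

\end{document}
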